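\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newenvironment{pf}{\noindent{\bf Proof.}\ }{\hfill$\Box$\medskip}

\begin{document}

\title{\bf Asymptotic stability of two-shock composite waves for a
non-viscous and heat-conductive ideal gas without smallness of the
shock strengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the large-time behavior of a one-dimensional ideal gas with heat
conduction and no viscosity near a superposition of two viscous shock waves.
For adiabatic exponents $1<\gamma\le 5/3$ we prove asymptotic stability
whenever the two shocks have smooth profiles and start sufficiently far apart.
The admissible pressure ratios fill the interval $(1,\frac{\gamma+1}{3-\gamma})$,
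beyond which no smooth profile exists. For every $\gamma>5/3$ we obtain the same
conclusion for weak shocks. The two strengths need not be comparable, and the
limiting shifts are constants determined by the initial mass. This extends the
theorem of Fan and Matsumura \cite{FM}, which requires weak shocks of the same
order and $\gamma<3$.

\section{Introduction}

In Lagrangian mass coordinates, a one-dimensional gas which conducts heat but
has no viscosity obeys
\begin{equation}\label{sys}
\begin{cases}
v_t-u_x=0,\\[1mm]
u_t+p_x=0,\qquad\qquad x\in{\bf R},\ t>0,\\[1mm]
\big(e+\frac{u^2}{2}\big)_t+(pu)_x=\kappa\Big(\dfrac{\theta_x}{v}\Big)_x .
\end{cases}
\end{equation}
The unknowns are the specific volume $v>0$, the velocity $u$ and the temperature
$\theta>0$, and $\kappa>0$ is a constant. The pressure and the internal energy
are those of an ideal polytropic gas,
\begin{equation}
p=\frac{R\theta}{v},\qquad e=\frac{R\theta}{\gamma-1},\qquad R>0,\quad\gamma>1 .
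\end{equation}
We prescribe
\begin{equation}\label{data}
(v,u,\theta)(x,0)=(v_0,u_0,\theta_0)(x)\to(v_\pm,u_\pm,\theta_\pm)
\quad\text{as }x\to\pm\infty .
\end{equation}
The behavior as $t\to\infty$ is expected to follow the Riemann solution of the
Euler system, that is \eqref{sys} with $\kappa=0$, with the same far field
states. We consider the case in which this Riemann solution is made of two
shocks. As is customary, the corresponding traveling waves of \eqref{sys} are
called viscous shock waves.

For a gas which is also viscous, Huang and Matsumura \cite{HM} proved the
stability of two weak shocks whose strengths are of the same order. The method of
$a$-contraction with time-dependent shifts has since given the stability of
generic small Riemann solutions (Kang, Vasseur and Wang \cite{KVW}) and of two
weak shocks of independent strengths (Han, Kang and Kim \cite{HKK} for barotropic
flow, Huang and Lee \cite{HL} for the full system with a contact wave). Less is
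known about shocks that are not weak. For isentropic flow we refer to
Matsumura and Wang \cite{MW}, to Vasseur and Yao \cite{VY} and, for two well
separated shocks, to Chang \cite{Chang}. For the full viscous system, Kawashima
and Matsumura \cite{KM} allow large shocks when $\gamma$ is close to $1$, and
Mascia and Zumbrun \cite{MZ} reduce the nonlinear stability of a single profile to
a spectral condition. Spectral stability was investigated numerically by Humpherys,
Lyng and Zumbrun \cite{HLZ}, and was recently proved for sufficiently strong
shocks by Humpherys \cite{Hum}.

For the non-viscous system \eqref{sys}, Fan and Matsumura \cite{FM} proved the
stability of the two-shock composite wave under three restrictions: the shocks are
weak, their strengths are of the same order, and $\gamma<3$. Fan, Gong and Tang
\cite{FGT} treated a contact wave with rarefaction waves. Guo, Li, Wu and Xu
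\cite{GLWX} recently treated a shock, a contact wave and a rarefaction wave, all
of small strength. To our knowledge, every stability result for shocks of
\eqref{sys} assumes that they are sufficiently weak.

There is a natural limit to the strength. A shock with pressure $p_*$ ahead of it
and $p_m>p_*$ behind it has a smooth profile exactly when
\begin{equation}\label{thr}
(3-\gamma)p_m<(\gamma+1)p_* .
\end{equation}
Stronger shocks contain an isothermal jump (see \cite[\S95]{LL}). Our aim is to
prove stability in the whole range \eqref{thr} for $1<\gamma\le5/3$, which
includes the exponents of monatomic, diatomic and polyatomic gases. We also
remove the restrictions on the relative strengths and on $\gamma$. For
$\gamma>5/3$, however, we reach only weak shocks. We work with anti-derivatives,
so our perturbations are more localized than those of \cite{HL,GLWX}; in return
the shifts are explicit constants.

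The anti-derivative variables, the diffusion wave and the basic multipliers are
taken from \cite{KM,HM,FM}. In \cite{FM}, the terms arising from the variation of
the heat flux across the shock are absorbed because the shock is weak. Here they
must be kept. We multiply the energy by a power of the pressure of the profile,
which is a monotone weight in the spirit of Goodman \cite{Goodman} and of
\cite{MW}, and we add to the energy flux a term proportional to the heat flux of
the profile. The new point is that these two corrections can be chosen so that the
resulting quadratic form is positive on every smooth profile
(Lemma \ref{alg}). For the derivatives we use an exponential weight, an idea of
Mascia and Zumbrun \cite{MZ}, together with cross terms of Kawashima's type
\cite{Kaw,FM}.

Section 2 describes the waves and states the theorem. Section 3 reduces the
theorem to {\it a priori} estimates, which are proved in Section 4.

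\medskip
\noindent{\bf Notations:}
We write $\|\cdot\|$ and $\|\cdot\|_k$ for the norms of $L^2({\bf R})$ and
$H^k({\bf R})$, and $y^+=\max\{y,0\}$. Integrals without limits are taken over
${\bf R}$. The letters $c,C$ stand for positive constants which depend only on
$\gamma,R,\kappa$, the state $(v_-,u_-,\theta_-)$ and the numbers $\bar A,B$ of
Theorem \ref{main}. In particular they do not depend on time, on the two strengths
or on the distance between the shocks.

\section{Viscous shock waves, diffusion wave and main theorem}

Suppose that a 1-shock of speed $s_1<0$ joins $(v_-,u_-,\theta_-)$ to a state
$(v_m,u_m,\theta_m)$, and that a 3-shock of speed $s_3>0$ joins this state to
$(v_+,u_+,\theta_+)$. Thus the Rankine--Hugoniot conditions hold, and the entropy
conditions read $p_m>p_\pm$, or equivalently $v_m<v_\pm$. We put
\[
\delta_1=v_--v_m,\qquad \delta_3=v_+-v_m,\qquad \delta=\min\{\delta_1,\delta_3\}.
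\]
Replacing $(u,\theta,\kappa)$ by $(u-u_m,R\theta,\kappa/R)$, we assume from now on
that $u_m=0$ and $R=1$. We write
\[
\Gamma=\gamma-1,\qquad E=\frac{\theta}{\Gamma}+\frac{u^2}{2},\qquad m=(v,u,E).
\]

We construct both profiles at once, letting $(s,*)$ stand for $(s_1,-)$ or
$(s_3,+)$. For a traveling wave $(V,U,\Theta)(x-st)$ set $P=\Theta/V$ and
$q=\kappa\Theta'/V$. One integration of \eqref{sys} gives
\begin{equation}\label{int}
U=-s(V-v_m),\qquad P+s^2V=\Pi,\qquad
q=PU-s\Big(\frac{PV}{\Gamma}+\frac{U^2}{2}-E_m\Big),
\end{equation}
where $\Pi=p_m+s^2v_m$. Hence $q$ is a quadratic polynomial in $V$, with
$dq/dV=s(s^2V-\gamma P)/\Gamma=s(\Pi-(\gamma+1)P)/\Gamma$. It vanishes at $v_m$
and at $v_*$ by the Rankine--Hugoniot conditions. Therefore
\begin{equation}\label{Piq}
\Pi=\frac{\gamma+1}{2}(p_m+p_*),\qquad
q=-\frac{\gamma+1}{2\Gamma s}(p_m-P)(P-p_*).
\end{equation}
Since $\Theta'=-(\Pi-2P)V'$, the profile equation is
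\begin{equation}\label{ode}
\kappa(\Pi-2P)V'=\frac{(\gamma+1)s^3}{2\Gamma}\,V(V-v_m)(v_*-V).
\end{equation}
Note that $\Pi-2P=s^2V-P$, and that \eqref{thr} is the same as $\Pi>2p_m$.

\begin{Proposition}\label{prof}
A shock has a $C^1$ profile if and only if \eqref{thr} holds. The profile is then
smooth and unique up to translation. Let $\bar A>1$ satisfy
$(3-\gamma)\bar A<\gamma+1$, let $p_m/p_\pm\le\bar A$, and normalize the profiles
$m_i=(V_i,U_i,E_i)$, $i=1,3$, by $V_i(0)=v_m+\delta_i/2$. Then $g_i:=s_iV_i'$
satisfies
\begin{equation}\label{prof1}
0<g_i\le C(V_i-v_m),\qquad |m_i^{(k)}|\le Cg_i\quad(1\le k\le4),\qquad
s_i^2V_i-P_i\ge c,
\end{equation}
and there is a constant $c_0>0$, independent of $\delta_1,\delta_3$, such that
\begin{equation}\label{prof2}
0<V_1(y)-v_m\le\delta_1e^{-c_0\delta_1y^+},\qquad
0<V_3(y)-v_m\le\delta_3e^{-c_0\delta_3(-y)^+}.
\end{equation}
\end{Proposition}

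\begin{pf}
We always have $\Pi>2p_*$. If $\Pi<2p_m$, then $\Pi-2P$ vanishes at some
$V\in(v_m,v_*)$, which contradicts \eqref{ode}. If $\Pi=2p_m$, then $V'$ is a fixed
nonzero multiple of $V(v_*-V)$ wherever $V\ne v_m$. A $C^1$ solution coming from
$v_*$ then crosses $v_m$ and never returns.

If $\Pi>2p_m$, then \eqref{ode} reads $sV'=k(V)(V-v_m)(v_*-V)$ with $k$ smooth and
positive on $[v_m,v_*]$. This gives existence and uniqueness. For
$p_m/p_\pm\le\bar A$, all volumes, pressures and $|s_i|$ stay in a compact subset
of $(0,\infty)$, and $\Pi-2p_m\ge c$. Thus $k\ge c$, the derivatives of $k$ are
uniformly bounded, and \eqref{prof1} follows by differentiation. On the half line
$sy\le0$ we have $v_*-V\ge\delta_i/2$, so $|(\log(V-v_m))'|\ge c_0\delta_i$. This
is \eqref{prof2}.
\end{pf}

Given $L\ge0$, we place the shocks initially at $\mp L$ and set
\[
\overline m_{\beta_1,\beta_3}(x,t)=m_1(x-s_1t+L+\beta_1)+m_3(x-s_3t-L+\beta_3)-m_m,
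\qquad \overline m=\overline m_{0,0}.
\]
Their interaction is measured by
\begin{equation}\label{I}
{\cal I}=\delta_1\delta_3\,\delta^{-3/2}e^{-c_0\delta L}.
\end{equation}
Let $m_0$ be the initial value of $m$. As in \cite{HM,FM}, we define
$\beta_1,\beta_2,\beta_3$ by
\begin{equation}\label{mass}
\int\big(m_0(x)-\overline m(x,0)\big)\,dx
=\beta_1{\bf r}_1+\beta_2{\bf r}_2+\beta_3{\bf r}_3,
\end{equation}
where
\[
{\bf r}_1=m_m-m_-=-\delta_1(1,-s_1,-p_-),\quad
{\bf r}_2=\Big(1,0,\frac{p_m}{\Gamma}\Big),\quad
{\bf r}_3=m_+-m_m=\delta_3(1,-s_3,-p_+).
\]
The determinant of $({\bf r}_1/\delta_1,{\bf r}_2,{\bf r}_3/\delta_3)$ has modulus
$|s_1|(p_++p_m/\Gamma)+s_3(p_-+p_m/\Gamma)\ge c$. So the $\beta_i$ are well defined
for all strengths, and
\begin{equation}\label{beta}
\delta_1|\beta_1|+|\beta_2|+\delta_3|\beta_3|
\le C\Big|\int\big(m_0-\overline m(\cdot,0)\big)dx\Big|.
\end{equation}
The mass $\beta_2{\bf r}_2$ is carried by the diffusion wave of \cite{FM}. In the
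conserved variables it is $m_m+d_2$, where
\begin{equation}\label{diff}
d_2=\Big(\chi,\ \nu\chi_x,\ \frac{p_m}{\Gamma}\chi\Big),\qquad
\chi=\frac{\beta_2}{\sqrt{4\pi\nu(1+t)}}\,e^{-\frac{x^2}{4\nu(1+t)}},\qquad
\nu=\frac{\kappa\Gamma}{\gamma v_m}.
\end{equation}
Our approximate solution is $M=\overline m_{\beta_1,\beta_3}+d_2$. From now on
$V,U,\Theta,P$ denote its volume, velocity, temperature and pressure, and
$q=\kappa\Theta_x/V$. Quantities with index $1$ or $3$ refer to the shifted
profiles. By \eqref{mass}, $m_0-M(\cdot,0)$ has integral zero, and we set
\[
(\Phi_0,\Psi_0,\overline W_0)(x)=\int_{-\infty}^x\big(m_0(y)-M(y,0)\big)\,dy,\qquad
I_0=|\beta_2|+\|(\Phi_0,\Psi_0,\overline W_0)\|_3 .
\]

\begin{Theorem}\label{main}
For every $\gamma>1$ there is a number $A_*(\gamma)>1$, with
\[
A_*(\gamma)=\frac{\gamma+1}{3-\gamma}\qquad\text{for }1<\gamma\le\frac53,
\]
which has the following property. Given $(v_-,u_-,\theta_-)$,
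$\bar A\in(1,A_*(\gamma))$ and $B>0$, there is $\varepsilon_0>0$ such that the
statement below holds.

Suppose that the Riemann solution consists of two shocks with
$p_m/p_\pm\le\bar A$. Let $L\ge0$, let $m_0-\overline m(\cdot,0)\in H^2\cap L^1$
have an integral of modulus at most $B$, and assume
\begin{equation}\label{small}
I_0+{\cal I}\le\varepsilon_0 .
\end{equation}
Then \eqref{sys}, \eqref{data} has a unique global solution with
\[
(v-V,u-U,\theta-\Theta)\in C([0,\infty);H^2)\cap L^2(0,\infty;H^2),\qquad
\theta-\Theta\in L^2(0,\infty;H^3).
\]
It satisfies $\|(v-V,u-U,\theta-\Theta)(t)\|_2\le C(I_0+{\cal I})$ for all $t\ge0$,
and
\begin{equation}\label{conv}
\lim_{t\to\infty}\|(m-\overline m_{\beta_1,\beta_3})(t)\|_{W^{1,\infty}}=0,
\end{equation}
with the constant shifts $\beta_1,\beta_3$ given by \eqref{mass}.
\end{Theorem}

\noindent{\bf Remark 2.1.}
Let $\gamma\le5/3$ and take any two shocks with smooth profiles. Then
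$p_m/p_\pm\le\bar A$ for some $\bar A<A_*(\gamma)$, and
${\cal I}\le\varepsilon_0/2$ for all large $L$. For such an $L$, condition
\eqref{small} holds whenever $f=m_0-\overline m(\cdot,0)$ has $\|f\|_2+\|xf\|$
small enough. This follows from \eqref{beta} and Hardy's inequality, applied to
the mean-zero function $m_0-M(\cdot,0)$. By Proposition \ref{prof}, the value of
$A_*(\gamma)$ cannot be increased. It equals $2$ for $\gamma=5/3$ and $3/2$ for
$\gamma=7/5$.

\medskip
\noindent{\bf Remark 2.2.}
For $L=0$ we have ${\cal I}=\max\{\delta_1,\delta_3\}/\sqrt\delta$. No separation is
therefore needed when $\max\{\delta_1,\delta_3\}^2$ is small compared with $\delta$,
and in particular for weak shocks of the same order. This recovers the result of
\cite{FM}, now for all $\gamma>1$. Here the perturbation is measured by $I_0$, as
it is in the continuation argument of \cite[Section 3]{FM}.

\medskip
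We close this section by estimating the interaction of the three waves, under the
hypotheses of the theorem. Write $M=m_m+d_1+d_2+d_3$ with $d_i=m_i-m_m$ for
$i=1,3$. Let $j_k$ be the vector formed by $d_k$ and its derivatives in $(x,t)$ up
to order four. We call a function ${\cal C}(j_1,j_2,j_3)$ {\it admissible} if it
vanishes at the origin and is smooth, jointly with the parameters $m_m,s_1,s_3$,
wherever the states $m_m+d_1$, $m_m+d_3$ and $m_m+d_1+d_2+d_3$ have positive volume
and temperature. For a sufficiently small $c>0$ put
\begin{align*}
\rho(x,t)&=\delta_1\delta_3e^{-c_0\delta L}e^{-c\delta(|x|+t)}
+|\beta_2|(1+t)^{-3/2}e^{-\frac{cx^2}{1+t}},\\
\bar\rho(t)&={\cal I}\,\delta e^{-c\delta t}+|\beta_2|(1+t)^{-5/4},
\qquad\qquad \iota={\cal I}+|\beta_2| .
\end{align*}
Direct integration shows that
\begin{equation}\label{rho}
\|\rho(t)\|+\|\rho(t)\|_{L^\infty}\le C\bar\rho(t),\qquad
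\sup_{t\ge0}\bar\rho(t)+\int_0^\infty\bar\rho\,dt\le C\iota .
\end{equation}

\begin{Lemma}\label{inter}
If $\iota$ is small, then $c\le V,\Theta\le C$, and each admissible ${\cal C}$
satisfies
\begin{equation}\label{super}
|{\cal C}(j_1,j_2,j_3)-{\cal C}(j_1,0,0)-{\cal C}(0,j_2,0)-{\cal C}(0,0,j_3)|
\le C\rho ,
\end{equation}
with $C$ depending also on ${\cal C}$. Moreover
\begin{equation}\label{approx}
V_t-U_x=0,\qquad U_t+P_x=R_{1x},\qquad
\Big(\frac\Theta\Gamma+\frac{U^2}{2}\Big)_t+(PU-q)_x=R_{2x},
\end{equation}
where $|\partial_x^k(R_1,R_2)|\le C\rho$ for $0\le k\le3$.
\end{Lemma}

\begin{pf}
Let $s_0=\min\{|s_1|,s_3\}$ and $l=L+s_0t$. Since $\delta_i|\beta_i|\le C$,
Proposition \ref{prof} and \eqref{diff} give
\[
|j_1|\le C\delta_1e^{-c_0\delta_1(l+x)^+},\quad
|j_3|\le C\delta_3e^{-c_0\delta_3(l-x)^+},\quad
|j_2|\le C|\beta_2|(1+t)^{-1/2}e^{-\frac{x^2}{8\nu(1+t)}}.
\]
As $(l+x)^++(l-x)^+\ge l+|x|$, we get $|j_1||j_3|\le C\rho$. For $|x|\le s_0t/2$ and
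$i=1,3$ we have $|j_i|\le C\delta_ie^{-c\delta_it}\le C/(1+t)$. For
$|x|\ge s_0t/2$, the square root of the Gaussian factor is at most $C/(1+t)$. Hence
$|j_2|(|j_1|+|j_3|)\le C\rho$ as well.

The volume is a linear function of $m$ and the temperature is a concave one. Both
are therefore bounded below on the segment from $m_m$ to $m_m+d_i$, $i=1,3$. Also
$\min\{|d_1|,|d_3|\}+|d_2|\le C\iota^{1/2}$. So for small $\iota$ both are bounded
below at all states $m_m+\sum t_kd_k$ with $0\le t_k\le1$. Consequently the second
derivatives of ${\cal C}$ are bounded at the points $(t_1j_1,t_2j_2,t_3j_3)$.
Integrating the mixed derivatives in $t_1,t_2,t_3$, we bound the left side of
\eqref{super} by $C\sum_{k<k'}|j_k||j_{k'}|\le C\rho$.

The state $m_m+d_2$ has volume $v^D=v_m+\chi$ and pressure
$p^D=p_m-\Gamma\nu^2\chi_x^2/(2v^D)$. By $\chi_t=\nu\chi_{xx}$ and the choice of
$\nu$, it satisfies \eqref{approx} with the remainders
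\[
R_1^D=\nu^2\chi_{xx}+p^D-p_m,\qquad
R_2^D=\frac{\kappa p_m\chi\chi_x}{v_mv^D}+\nu(p^D-p_m)\chi_x
+\frac{\kappa\Gamma\nu^2\chi_x\chi_{xx}}{v^D}.
\]
These and their derivatives are $O(\rho)$. The two profiles are exact solutions.
Thus \eqref{approx} holds if $R_1-R_1^D$ and $R_2-R_2^D$ are the differences inside
the modulus in \eqref{super} for ${\cal C}=P-p_m$ and ${\cal C}=PU-q$. It remains to
apply \eqref{super} to these two functions and their first three $x$-derivatives.
\end{pf}

\section{Reformulation of the problem and local existence}

Let $z=(\phi,\psi,\zeta)=(v-V,u-U,\theta-\Theta)$. We use the variables of
\cite{HM,FM},
\[
(\Phi,\Psi,\overline W)=\int_{-\infty}^x(m-M)\,dy,\qquad
W=\Gamma(\overline W-U\Psi),\qquad Z=(\Phi,\Psi,W),
\]
so that
\begin{equation}\label{rel}
\phi=\Phi_x,\qquad\psi=\Psi_x,\qquad
\zeta=\xi-\frac\Gamma2\psi^2,\qquad\text{where }\ \xi:=W_x+\Gamma U_x\Psi .
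\end{equation}
As long as $\|Z\|_3\le1$, the quantities $\|Z\|_3$ and $\|Z\|+\|z\|_2$ are
equivalent. Subtract \eqref{approx} from \eqref{sys} and integrate in $x$. Since
$p-P=(\zeta-P\phi)/v$ and $\kappa\theta_x/v-q=(\kappa\zeta_x-q\phi)/v$, we find
\begin{equation}\label{Z}
\begin{cases}
\Phi_t=\psi,\\[1mm]
\Psi_t+\dfrac{\zeta-P\phi}{v}=-R_1,\\[3mm]
\dfrac{W_t}{\Gamma}+U_t\Psi+p\psi-\dfrac{\kappa\zeta_x-q\phi}{v}=UR_1-R_2 .
\end{cases}
\end{equation}
The initial value satisfies $\|Z(0)\|_3\le CI_0$. For a compact interval $J$ let
\[
X(J)=\{Z\in C(J;H^3)\ |\ \zeta\in L^2(J;H^3)\}.
\]
The two propositions below are stated in the setting of Theorem \ref{main}.

\begin{Proposition}[Local existence]\label{local}
There are $\varepsilon_1>0$ and $C_1\ge1$ such that, if $\iota\le\varepsilon_1$ and
$0<\varepsilon'\le\varepsilon_1$, then some $t_0>0$ has the following property. For
any $t_1\ge0$ and any data with $\|Z(t_1)\|_3\le\varepsilon'$, the system \eqref{Z}
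has a unique solution in $X([t_1,t_1+t_0])$, and
$\|Z(t)\|_3\le C_1\varepsilon'$ on this interval.
\end{Proposition}

Set
\[
N(T)=\sup_{0\le t\le T}\|Z(t)\|_3,\qquad
D(t)=\|(\phi,\psi)(t)\|_2^2+\|\zeta(t)\|_3^2,\qquad g=g_1+g_3 .
\]

\begin{Proposition}[A priori estimates]\label{apriori}
There is $\varepsilon_2>0$ such that every solution $Z\in X([0,T])$ of \eqref{Z}
with $N(T)+\iota\le\varepsilon_2$ satisfies
\begin{equation}\label{est}
N(T)^2+\int_0^T\Big(D+\int g|Z|^2dx\Big)dt\le C\big(\|Z(0)\|_3+\iota\big)^2 .
\end{equation}
\end{Proposition}

These propositions imply Theorem \ref{main}. Fix $\varepsilon'\le\varepsilon_1$ with
$C_1\varepsilon'\le\varepsilon_2/2$. Take $\varepsilon_0$ so small that
$\iota\le\min\{\varepsilon_1,\varepsilon_2/2\}$, that $\|Z(0)\|_3\le\varepsilon'$,
and that the right side of \eqref{est} is at most $\varepsilon'^2$. Applying the two
propositions alternately, we continue the solution in steps of length $t_0$, and
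\eqref{est} holds for all $T$. Differentiating \eqref{Z} and using \eqref{rel} gives
\begin{equation}\label{z}
\begin{cases}
\phi_t-\psi_x=0,\\[1mm]
\psi_t+(p-P)_x=-R_{1x},\\[1mm]
\dfrac{\zeta_t}{\Gamma}+p\psi_x+(p-P)U_x
=\Big(\dfrac{\kappa\zeta_x-q\phi}{v}\Big)_x+UR_{1x}-R_{2x}.
\end{cases}
\end{equation}
Hence $\|z_t\|\le C(\|z\|_2+\bar\rho)$. It follows that $\|z(t)\|^2$ and its
derivative are integrable on $(0,\infty)$, so $\|z(t)\|\to0$. Since
$\|z\|_{W^{1,\infty}}\le C\|z\|^{1/4}\|z\|_2^{3/4}$ and
$\|d_2(t)\|_{W^{1,\infty}}\to0$, we obtain \eqref{conv}.

Proposition \ref{local} is Proposition 3.1 of \cite{FM}, in whose proof the weakness
of the shocks serves only to keep $V$ and $\Theta$ in a compact subset of
$(0,\infty)$. Here Lemma \ref{inter} provides this. We recall the argument. After
multiplication by $p$ and $v$, the first two equations of \eqref{z} are symmetric
hyperbolic in $(\phi,\psi)$, and the third is uniformly parabolic in $\zeta$. The
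coefficients are smooth with bounded derivatives, and the source terms are bounded
in $H^2$ uniformly in time. The local theory for such systems
\cite[Chapter II]{Kaw} gives a unique solution $z\in C(H^2)$ with
$\zeta\in L^2(H^3)$ and $\|z\|_2\le C\varepsilon'$, on an interval whose length does
not depend on $t_1$. One then defines $(\Phi,\Psi,\overline W)$ by integrating in
time the fluxes in the conservation laws for $m-M$. It belongs to $C(L^2)$ and its
$x$-derivative is $m-M\in C(H^2)$. This is the required solution.

\section{{\it A priori} estimates}

In this section $Z\in X([0,T])$ solves \eqref{Z}, and
$\varepsilon:=N(T)+\iota$ is small. Then $v$ and $\theta$ are bounded above and
below, and $|Z|+|z|+|z_x|\le C\varepsilon$. By \eqref{prof1} and \eqref{diff}, any
derivative $\partial$ in $(x,t)$ of order between one and four satisfies
\begin{equation}\label{coef}
|\partial(V,\Theta)|\le C(g+\varepsilon),\qquad |\partial U|\le C(g+\rho).
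\end{equation}
The function $g$ is bounded, but it is not small.

We begin with the algebraic fact on which the proof rests. Along one profile, whose
index we drop, define
\begin{equation}\label{par}
r=\frac{s^2V}{P}>1,\qquad \tau=1-\frac1r,\qquad
\sigma=\frac{\gamma-r}{\Gamma r}=1-\tau-\frac\tau\Gamma,\qquad
K=\frac{\kappa g}{2PV}>0 .
\end{equation}
From \eqref{int} and the formula for $dq/dV$ we have
\begin{equation}\label{ident}
V_t=U_x=-g,\quad U_t=-P_x=sg,\quad P_t=s^2g,\quad
q=-\kappa sg\tau,\quad q_x=-gPr\sigma .
\end{equation}
For constants $\alpha,b$ consider the quadratic form on ${\bf R}^3$
\begin{align}
Q(y)={}&\alpha y_1^2+\big[2-2\Gamma+(\alpha+1)(r-1)\big]y_2^2
+\Big[\frac{\alpha+2}{\Gamma}+b(1-\tau)\big(\sigma-2(\alpha+2)K\tau\big)\Big]y_3^2
\nonumber\\
&+2\sigma y_1y_3-2(\alpha+\sigma)y_2y_3-K\ell(y)^2,\label{Q}\\
\ell(y)={}&-\tau y_1+(\Gamma+\tau)y_2+\big[\alpha+1+\tau-b\tau(1-\tau)\big]y_3 .
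\nonumber
\end{align}
We choose once and for all
\[
(\alpha,b)=(\tfrac12,6)\quad\text{if }\gamma\le\tfrac53,\qquad\qquad
(\alpha,b)=(2,0)\quad\text{if }\gamma>\tfrac53 .
\]

\begin{Lemma}\label{alg}
If $1<\gamma\le5/3$, then $Q(y)\ge c|y|^2$ at every point of every smooth profile.
If $\gamma>5/3$, there is $A_*(\gamma)>1$ with $(3-\gamma)A_*(\gamma)\le\gamma+1$
such that the same is true when $p_m/p_*<A_*(\gamma)$.
\end{Lemma}

\begin{pf}
By \eqref{Piq}, \eqref{ident} and $s^2V\tau=\Pi-2P$,
\begin{equation}\label{K}
1+r=\frac\Pi P,\qquad
K=\frac{(\gamma+1)(p_m-P)(P-p_*)}{4\Gamma P(\Pi-2P)} .
\end{equation}
Let $\gamma>5/3$. As $p_m/p_*\to1$, we have $(r,\sigma,K)\to(\gamma,0,0)$ uniformly
along the profile. So $Q$ tends to the positive definite form
$2y_1^2+2y_2^2+\Gamma^{-1}(\Gamma y_2-2y_3)^2$, which proves the second assertion.

Now let $\Gamma\le2/3$. We first locate the parameters. The inequality $\Pi>2p_m$
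gives
\[
\frac{p_m-P}{\Pi-2P}<\frac12,\qquad
(\gamma+1)p_*=2\Pi-(\gamma+1)p_m>\frac{3-\gamma}{2}\,\Pi .
\]
Inserting these in \eqref{K}, we obtain
\[
0<K<\frac{1}{8\Gamma}\Big(\gamma+1-\frac{(3-\gamma)(1+r)}{2}\Big)
=\frac14-\frac{(2-\Gamma)(r-1)}{16\Gamma}.
\]
Here $r-1=\tau/(1-\tau)$. The positivity of the right side means
$2\tau/\Gamma<4-3\tau$. Using also $1/\Gamma\ge3/2$, we conclude that
\begin{equation}\label{range}
0<\tau<\frac23,\qquad -1+\frac\tau2<\sigma\le1-\frac{5\tau}2,\qquad
K\le\frac{2-3\tau}{8(1-\tau)}\le\frac14 .
\end{equation}

Put $\tilde y_1=y_1+2\sigma y_3$. Then
\begin{align*}
Q={}&\frac12\tilde y_1^2+\Big[2-2\Gamma+\frac32(r-1)\Big]y_2^2-(1+2\sigma)y_2y_3\\
&+\Big[\frac5{2\Gamma}+6(1-\tau)\sigma-2\sigma^2-30K\tau(1-\tau)\Big]y_3^2-K\ell^2,
\end{align*}
where $\ell=-\tau\tilde y_1+(\Gamma+\tau)y_2+\ell_3y_3$ and
$\ell_3=\frac32-5\tau+6\tau^2+2\tau\sigma$. By \eqref{range},
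\[
-\frac14\le\frac32-7\tau(1-\tau)\le\ell_3\le\frac32-3\tau+\tau^2,
\qquad\text{so}\qquad|\ell_3|\le\frac32(1-\tau).
\]
Since $\frac16+\frac12+\frac13=1$, the Cauchy--Schwarz inequality gives
\[
\ell^2\le6\tau^2\tilde y_1^2+2(\Gamma+\tau)^2y_2^2+\frac{27}4(1-\tau)^2y_3^2 .
\]
We estimate the three resulting coefficients by \eqref{range}. The identity
$1-\tau-4\tau^2(2-3\tau)=(2\tau-1)^2(3\tau+1)$ shows that $K\tau^2\le1/32$. Hence
\begin{gather*}
\frac12-6K\tau^2\ge\frac5{16},\\
2-2\Gamma+\frac32(r-1)-2K(\Gamma+\tau)^2
\ge\frac23+\frac32\tau-\frac12\Big(\frac23+\tau\Big)^2\ge\frac49,\\
30K\tau(1-\tau)+\frac{27}4K(1-\tau)^2\le\frac{(2-3\tau)(27+93\tau)}{32}.
\end{gather*}
Completing the square in $y_2$ and writing $1/\Gamma=(1-\tau-\sigma)/\tau$, we arrive at
\begin{equation}\label{Qlow}
Q\ge\frac5{16}\tilde y_1^2+\frac49\Big(y_2-\frac98(1+2\sigma)y_3\Big)^2
+F(\tau,\sigma)y_3^2,
\end{equation}
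where
\[
F(\tau,\sigma)=\frac{5(1-\tau-\sigma)}{2\tau}+6(1-\tau)\sigma-2\sigma^2
-\frac9{16}(1+2\sigma)^2-\frac{(2-3\tau)(27+93\tau)}{32}.
\]
This function is concave in $\sigma$, so it suffices to examine the two end points
in \eqref{range}. There
\begin{align*}
F\Big(\tau,1-\frac{5\tau}2\Big)&=1+\frac{\tau(83-91\tau)}{32}\ge1,\\
F\Big(\tau,-1+\frac\tau2\Big)&=\frac5\tau-14+\frac{283\tau+149\tau^2}{32}
\ge\frac5\tau+\frac{27\tau}2-14-\frac{149}{128}
\ge\sqrt{270}-14-\frac{149}{128}>1,
\end{align*}
where we used $\tau^2\ge\tau-\frac14$. Thus $F\ge1$. Since $|\sigma|\le1$,
\eqref{Qlow} proves the first assertion.
\end{pf}

Returning to the composite wave, we define
\[
a_i=\Big(\frac{p_m}{P_i}\Big)^\alpha,\qquad
h_i=-\frac{b\,q_iP_i^2}{2s_i^2a_i},\qquad a=a_1a_3,\qquad h=h_1+h_3,
\]
and
\[
{\cal E}=\frac12\Big(\Phi^2+\frac VP\Psi^2+\frac{W^2}{\Gamma P^2}\Big).
\]
Clearly $c|Z|^2\le a{\cal E}\le C|Z|^2$ and $|a_x|+|h|\le Cg$.

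\begin{Lemma}\label{basic}
If $\varepsilon$ is small, then
\begin{equation}\label{basicest}
\frac d{dt}\int a{\cal E}\,dx+c\int\big(g|Z|^2+\zeta^2\big)dx
\le C\varepsilon(D+\bar\rho).
\end{equation}
\end{Lemma}

\begin{pf}
By \eqref{rel}, the system \eqref{Z} can be written as
\[
\Phi_t-\Psi_x=0,\qquad
\Psi_t+\frac{\xi-P\Phi_x}{V}=f_1,\qquad
\frac{W_t}\Gamma+U_t\Psi+P\Psi_x-\frac{\kappa\xi_x-q\Phi_x}{V}=f_2,
\]
with $|f_1|+|f_2|\le C(|z|^2+|z||z_x|+\rho)$. Set
\[
{\cal J}=-\Phi\Psi+\frac{\Psi W}{P},\qquad n=\frac a{P^2V},\qquad Y=nW .
\]
Multiply the three equations by $a\Phi$, $aV\Psi/P$ and $aW/P^2$, and take the sum.
Adding and subtracting $(hY^2)_x$, we get
\begin{equation}\label{energy}
(a{\cal E})_t+\big\{a{\cal J}-Y(\kappa\xi-q\Phi)-hY^2\big\}_x+G
=\frac{aV}P\Psi f_1+\frac a{P^2}Wf_2,
\end{equation}
where $G=G_0+Y_x(\kappa\xi-q\Phi+2hY)$ and
\begin{align*}
G_0={}&-a_t{\cal E}-a_x{\cal J}
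+a\Big[\frac{\Gamma U_x}P-\Big(\frac V{2P}\Big)_t\Big]\Psi^2
+\frac{aP_t}{\Gamma P^3}W^2\\
&+\frac{a(U_t+P_x)}{P^2}\Psi W-q_xY\Phi+h_xY^2 .
\end{align*}
Put
\[
\eta=\frac{Y_x}n=\xi-\Gamma U_x\Psi+\frac{n_x}nW,\qquad
\Lambda=-\kappa\Gamma U_x\Psi+\kappa\frac{n_x}nW+q\Phi-2hY .
\]
Then $Y_x(\kappa\xi-q\Phi+2hY)=n\eta(\kappa\eta-\Lambda)$, and so
\begin{equation}\label{G}
G=\kappa n\Big(\eta-\frac\Lambda{2\kappa}\Big)^2+G_*,\qquad
G_*=G_0-\frac{n\Lambda^2}{4\kappa}.
\end{equation}
Now $G_*$ is a quadratic form in $Z$ alone, and its coefficients are admissible
functions of $(j_1,j_2,j_3)$. By \eqref{super} it equals, up to $O(\rho|Z|^2)$, the
sum of the three forms obtained by keeping only one wave.

If only the diffusion wave is kept, then $a=1$ and $h=0$. The functions
$U_x,U_t,V_t,P_x,P_t,q_x$ are $O(\rho)$, and
$\Lambda^2\le C|d_{2x}|^2|Z|^2\le C\rho|Z|^2$. This form is therefore $O(\rho|Z|^2)$.

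Suppose that only the $i$-shock is kept, so that $a=a_i$ and $h=h_i$, and drop the
index. Let
\[
y=\Big(\Phi+\frac\Psi s,\ \frac\Psi s,\ \frac WP\Big),\qquad
\mu=\frac{as^2g}{2P}.
\]
By \eqref{ident} we have $U_t+P_x=0$, $a_t=-sa_x$ and
\[
\frac{a_x}a=\alpha\frac{sg}P,\qquad
\frac{n_x}n=(\alpha+1+\tau)\frac{sg}P,\qquad
h_x=\frac{bP^3gr}{2s^2a}\big(\sigma-2(\alpha+2)K\tau\big).
\]
The terms of $G_*$ become
\begin{align*}
-a_t{\cal E}-a_x{\cal J}
&=\mu\alpha\Big(y_1^2+(r-1)y_2^2+\frac{y_3^2}\Gamma-2y_2y_3\Big),\\
a\Big[\frac{\Gamma U_x}P-\Big(\frac V{2P}\Big)_t\Big]\Psi^2+\frac{aP_t}{\Gamma P^3}W^2
&=\mu\Big((1+r-2\Gamma)y_2^2+\frac2\Gamma y_3^2\Big),\\
-q_xY\Phi&=2\mu\sigma(y_1-y_2)y_3,\\
h_xY^2&=\mu b(1-\tau)\big(\sigma-2(\alpha+2)K\tau\big)y_3^2,\\
\Lambda=\kappa sg\,\ell(y),\qquad\frac{n\Lambda^2}{4\kappa}&=\mu K\ell(y)^2 .
\end{align*}
Comparison with \eqref{Q} shows that this form is exactly $\mu Q(y)$. By
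Lemma \ref{alg} it is at least $cg_i|Z|^2$.

For the composite wave we have thus proved $G_*\ge(cg-C\rho)|Z|^2$. Moreover
\[
|\eta-\xi|^2+\Lambda^2\le C(g+|d_{2x}|)^2|Z|^2\le C(g+\rho)|Z|^2 .
\]
Hence $\xi^2\le C(\eta-\Lambda/2\kappa)^2+C(g+\rho)|Z|^2$, and \eqref{G} and
\eqref{rel} give
\[
G\ge c\big(g|Z|^2+\zeta^2\big)-C\rho|Z|^2-C\psi^4 .
\]
Integrate \eqref{energy} in $x$. By \eqref{rho}, the integrals of $\rho|Z|^2$,
$\psi^4$ and $|Z|(|f_1|+|f_2|)$ are at most $C\varepsilon(D+\bar\rho)$, and
\eqref{basicest} follows.
\end{pf}

We next estimate $z_k=(\phi_k,\psi_k,\zeta_k)=\partial_x^kz$. Terms of size
$g|z_k|^2$ cannot be treated as errors. They will be controlled by means of the
inequality $s_i^2V_i-P_i\ge c$, which says that each shock is faster than the
isothermal sound speed throughout its profile. Let
\[
\omega=e^{\lambda(V_1+V_3)},\qquad
{\cal E}_k=\frac12\Big(p\phi_k^2+v\psi_k^2+\frac{\zeta_k^2}{\Gamma p}\Big).
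\]

\begin{Lemma}\label{high}
There is a constant $\lambda>0$ such that, for small $\varepsilon$ and $k=0,1,2$,
\begin{equation}\label{highest}
\frac d{dt}\int\omega{\cal E}_k\,dx+c\int\big(g|z_k|^2+\zeta_{k+1}^2\big)dx
\le C\int\Big(\zeta_k^2+g\sum_{j<k}|z_j|^2\Big)dx+C\varepsilon(D+\bar\rho).
\end{equation}
\end{Lemma}

\begin{pf}
We have
\[
(p-P)_x=\frac{\zeta_x-p\phi_x}v+\Theta_x\Big(\frac1v-\frac1V\Big)
-V_x\Big(\frac pv-\frac PV\Big).
\]
Applying $\partial_x^k$ to \eqref{z} therefore gives
\begin{equation}\label{zk}
\begin{cases}
\phi_{kt}-\psi_{kx}=0,\\[1mm]
\psi_{kt}-\dfrac pv\phi_{kx}+\dfrac1v\zeta_{kx}=F_k,\\[3mm]
\dfrac{\zeta_{kt}}\Gamma+p\psi_{kx}=\Big(\dfrac\kappa v\zeta_{kx}+T_k\Big)_x+H_k,
\end{cases}
\end{equation}
where $T_k=\partial_x^k\big((\kappa\zeta_x-q\phi)/v\big)-\kappa\zeta_{k+1}/v$. The
functions $F_k,H_k,T_k$ contain no derivative of $z$ of order higher than $k$, and
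they are affine in $z_{xx}$. Apart from the terms with $R_1,R_2$, each of their
terms is bounded by some $|z_j|$, $j\le k$, times $C|z_x|$ or times a derivative of
$M$. By \eqref{coef} and $|z_x|\le C\varepsilon$,
\begin{equation}\label{rem}
|F_k|+|H_k|+|T_k|\le C(g+\varepsilon)\sum_{j\le k}|z_j|+C\rho .
\end{equation}
Multiply the equations \eqref{zk} by $\omega p\phi_k$, $\omega v\psi_k$ and
$\omega\zeta_k/p$, add, and integrate. For $k=2$ this is justified by Friedrichs
mollification, since $p$ and $v$ are Lipschitz in $x$. We obtain
\begin{align}
&\frac d{dt}\int\omega{\cal E}_k\,dx
+\int\big[-\omega_t{\cal E}_k+\omega_x(p\phi_k-\zeta_k)\psi_k\big]dx
+\int\Big(\frac{\omega\zeta_k}p\Big)_x\Big(\frac\kappa v\zeta_{k+1}+T_k\Big)dx
\nonumber\\
&\qquad\le C\int\omega\Big[(|p_x|+|p_t|+|v_t|)|z_k|^2+(|F_k|+|H_k|)|z_k|\Big]dx .
\label{Ek}
\end{align}
In the rest of this proof, only constants written $C_\lambda$ depend on $\lambda$.

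The first bracket in \eqref{Ek} equals
\[
\frac{\lambda\omega}2\sum_{i=1,3}g_i\Big(p\phi_k^2+\frac{2p}{s_i}\phi_k\psi_k+v\psi_k^2
-\frac2{s_i}\psi_k\zeta_k+\frac{\zeta_k^2}{\Gamma p}\Big).
\]
We have $g_i|(v-V_i,p-P_i)|\le C(|z|+|d_2|+|j_1||j_3|)\le C\varepsilon$. With
$(V_i,P_i)$ in place of $(v,p)$, the first three terms are uniformly positive
definite in $(\phi_k,\psi_k)$, because $s_i^2V_i-P_i\ge c$. So this bracket is at
least
\[
c\lambda\omega g|z_k|^2-C_\lambda\big(\zeta_k^2+\varepsilon|z_k|^2\big).
\]
The last integrand on the left of \eqref{Ek} is at least
$\omega(c\zeta_{k+1}^2-CT_k^2)-C_\lambda\zeta_k^2$. On the right, \eqref{sys} gives
$|p_x|+|p_t|+|v_t|\le C(g+\varepsilon+|\zeta_{xx}|)$, and
\[
\int|\zeta_{xx}||z_k|^2dx\le C\|\zeta\|_3\|z\|_2^2\le C\varepsilon D,\qquad
\int\big(\rho|z_k|+\rho^2\big)dx\le C\varepsilon\bar\rho .
\]
Using \eqref{rem} and $g^2\le Cg$, we conclude that
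\[
\frac d{dt}\int\omega{\cal E}_k\,dx
+\int\omega\big[(c\lambda-C)g|z_k|^2+c\zeta_{k+1}^2\big]dx
\le C_\lambda\int\Big(\zeta_k^2+g\sum_{j<k}|z_j|^2\Big)dx
+C_\lambda\varepsilon(D+\bar\rho).
\]
It suffices to fix $\lambda$ with $c\lambda-C\ge1$.
\end{pf}

The integral on the right of \eqref{highest} is controlled by the dissipation in
\eqref{basicest} and in \eqref{highest} for smaller $k$. Choose small positive
constants $\mu_0,\mu_1,\mu_2$ in this order. Then
${\cal L}_0=\int(a{\cal E}+\omega\sum_k\mu_k{\cal E}_k)\,dx$ is equivalent to
$\|Z\|_3^2$ and satisfies
\begin{equation}\label{L0}
\frac{d{\cal L}_0}{dt}+cS\le C\varepsilon(D+\bar\rho),\qquad
S:=\|\zeta\|_3^2+\int g\Big(|Z|^2+\sum_{k\le2}|z_k|^2\Big)dx .
\end{equation}
What is still missing is the dissipation of $(\phi,\psi)$ away from the shocks. We
obtain it from cross terms like those of \cite[Lemma 4.4]{FM}.

\begin{Lemma}\label{cross}
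Fix a constant $C_2$ with $C_2\Gamma P\ge2$, and let
\[
{\cal K}=\sum_{k=0}^2\int\big(C_2\,\psi_k\,\partial_x^kW-\phi_k\,\partial_x^k\Psi\big)dx .
\]
Then $|{\cal K}|\le C\|Z\|_3^2$ and, for small $\varepsilon$,
\begin{equation}\label{crossest}
\frac{d{\cal K}}{dt}+c\|(\phi,\psi)\|_2^2\le CS+C\varepsilon(D+\bar\rho).
\end{equation}
\end{Lemma}

\begin{pf}
The bound on ${\cal K}$ is clear. For $k\le2$, differentiation of \eqref{Z} and
\eqref{rel} gives
\[
\partial_x^k\Psi_t=\frac PV\phi_k+e_1,\qquad
\partial_x^kW_t=-\Gamma P\psi_k+e_2,\qquad
\partial_x^{k+1}W=e_3 ,
\]
where, by \eqref{coef},
\[
|e_1|+|e_2|+|e_3|\le C\Big(\sum_{j\le3}|\zeta_j|+g|\Psi|
+(g+\varepsilon)\sum_{j\le2}|z_j|+\rho\Big).
\]
Here we used that the undifferentiated $\Psi$ is always multiplied by a derivative
of $U$. Thus $\|(e_1,e_2,e_3)\|^2\le CS+C\varepsilon(D+\bar\rho)$. Integrating by
parts, in the duality of $H^1$ and $H^{-1}$ when $k=2$, we find
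\begin{align*}
\frac d{dt}\int\psi_k\,\partial_x^kW\,dx
&=\int\Big[(-\Gamma P\psi_k+e_2)\psi_k-e_3\Big(\frac PV\phi_k+e_1\Big)\Big]dx,\\
\frac d{dt}\int\phi_k\,\partial_x^k\Psi\,dx
&=\int\Big[\Big(\frac PV\phi_k+e_1\Big)\phi_k-\psi_k^2\Big]dx .
\end{align*}
The choice of $C_2$ and Young's inequality give \eqref{crossest}.
\end{pf}

Finally let ${\cal L}={\cal L}_0+\mu_3{\cal K}$ with a small constant $\mu_3>0$. Then
${\cal L}$ is equivalent to $\|Z\|_3^2$, and \eqref{L0} and \eqref{crossest} yield
\[
\frac{d{\cal L}}{dt}+c\Big(D+\int g|Z|^2dx\Big)\le C\varepsilon(D+\bar\rho).
\]
If $\varepsilon_2$ is small, the term $C\varepsilon D$ is absorbed on the left.
Integrating in time and using \eqref{rho}, we get
\[
N(T)^2+\int_0^T\Big(D+\int g|Z|^2dx\Big)dt
\le C\|Z(0)\|_3^2+C\big(N(T)+\iota\big)\iota .
\]
Young's inequality now gives \eqref{est}. This proves Proposition \ref{apriori}, and
with it Theorem \ref{main}.

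\end{document}
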